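\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\OP}{\mathcal O_P}
\newcommand{\oP}{\mathrm o_P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\phi}{\varphi}

\title{Sharp minimax and adaptive rates for quantile estimation\\ in deconvolution with unknown error distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating a quantile from $n$ observations with additive errors, when the error law is ordinary smooth and is known only through a second sample of size $m$. The result covers every local H\"older regularity, every degree of ill-posedness and every relation between $n$ and $m$. It requires no moments, and the two samples may be arbitrarily dependent. The rate is not a function of $n\wedge m$: for errors of order $\beta>1/2$, its dependence on $m$ is polynomially better than the bound of Dattner, Rei{\ss} and Trabs for the same classes. A fully data-driven estimator attains the rate with $n$ replaced by $n/\log\log n$ if $\beta>1/2$, and with an arbitrarily slowly growing factor in the $m$-term if $\beta>1$. Both losses are shown to be necessary.

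\medskip\noindent
\emph{Keywords:} adaptive estimation; deconvolution; minimax convergence rates; quantile function; Rudin--Shapiro polynomials; unknown error distribution.
\end{abstract}

\section{Introduction}

Measurement errors bias sample quantiles, and removing this bias is an ill-posed problem. Consider the observations
\[
Y_i=X_i+\eps_i,\qquad i=1,\dots,n,
\]
where all $X_i$ and $\eps_i$ are independent, the $X_i$ have density $f$ and distribution function $F$, and the $\eps_i$ have density $f_\eps$. The target is the quantile $q_\tau$ of $F$ at a given level $\tau\in(0,1)$. The density $f_\eps$ is unknown, but an i.i.d.\ sample $\eps_1^*,\dots,\eps_m^*$ from it is available. This sample may depend on $(Y_i)$, as it does when it is built from repeated measurements.

We write $\F g(u)=\int\e^{\ii ux}g(x)\dd x$ for the Fourier transform and $\phi_X,\phi_Y,\phi_\eps$ for the characteristic functions. The empirical characteristic functions of the two samples are $\phi_n$ and $\phi_{\eps,m}$. The errors are ordinary smooth, so that $|\phi_\eps(u)|$ decays like $|u|^{-\beta}$. The density $f$ is bounded, and it is $\alpha$-H\"older in a neighborhood of $q_\tau$.

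For a known error law, distribution functions and quantiles were studied by Fan \cite{Fan}, by Hall and Lahiri \cite{HL} and by Dattner, Goldenshluger and Juditsky \cite{DGJ}. S\"ohl and Trabs \cite{ST} approached the problem through Fourier multipliers. The effect of an estimated error law on density deconvolution was analyzed by Neumann \cite{Neu}, Johannes \cite{Joh} and Comte and Lacour \cite{CL} under global smoothness conditions. More recently, Adusumilli \emph{et al.} \cite{AKOW} have constructed confidence bands for $F$ and its quantiles, and Johannes and Siebel \cite{JS} have proved upper bounds for linear functionals in the multiplicative model with an independent error sample. For $L^1$ and Wasserstein losses we refer to Scricciolo \cite{Scr} and the references there.

The closest work is that of Dattner, Rei{\ss} and Trabs \cite{DRT}, whose model and classes we adopt. Put
\begin{equation}\label{eq:psi}
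\psi_k(\alpha,\beta):=\begin{cases}
k^{-1/2},&\beta<1/2,\\
(\log k/k)^{1/2},&\beta=1/2,\\
k^{-(\alpha+1)/(2\alpha+2\beta+1)},&\beta>1/2.
\end{cases}
\end{equation}
Their Theorem 2.7 gives the rate $\psi_{n\wedge m}(\alpha,\beta)$ for a plug-in estimator, provided that $\alpha\ge1/2$, the errors have four moments and $|q_\tau|=\mathcal O(\log n)$. Under the same conditions and for $n=m$, their Theorem 3.2 gives the adaptive rate $\psi_{n/(\log n)^6}(\alpha,\beta)$. Their lower bound matches $\psi_{n\wedge m}$ for $\beta\ne1/2$. It is proved over a larger class, in which the law of $X_i$ may have atoms, and they suggest that it extends to bounded densities.

In Section~\ref{sec:rates} we show that it does not extend, and we find the correct rate. For all $\alpha,\beta>0$ the minimax rate is
\begin{equation}\label{eq:rate}
\varrho_{n,m}:=\psi_n(\alpha,\beta)\vee m^{-\kappa},\qquad
\kappa=\kappa(\alpha,\beta):=\begin{cases}
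\dfrac12,&\beta\le1,\\[8pt]
\dfrac{\alpha+1}{2\alpha+2\beta},&\beta>1,\ \alpha\ge1/2,\\[10pt]
\dfrac{3}{4\beta+2}\wedge\dfrac{\alpha+1}{2\beta-1},&\beta>1,\ \alpha<1/2.
\end{cases}
\end{equation}
None of the three side conditions above is needed. The upper and lower bounds agree up to constants in all cases, including the logarithm at $\beta=1/2$.

Section~\ref{sec:adapt} gives an estimator that uses none of the class parameters and works for all $n$ and $m$. For $n=m$ it reduces the loss $(\log n)^6$ to $\log\log n$ if $\beta>1/2$ and removes it if $\beta\le1/2$. We also prove that the remaining losses cannot be avoided. Section~\ref{sec:proofs} contains the proofs.

\section{Convergence rates}\label{sec:rates}

\subsection{Setting and upper bounds}

Let $k$ be the largest integer strictly below $\alpha$. For an interval $I$, the norm $\|g\|_{C^\alpha(I)}$ is the sum of the supremum norms of $g,\dots,g^{(k)}$ on $I$ and the $(\alpha-k)$-H\"older constant of $g^{(k)}$ on $I$. As in \cite{DRT}, the class $\mathcal C^\alpha(R,r,\zeta)$ consists of the probability densities $f$ that have a $\tau$-quantile $q_\tau\in\R$ with
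\[
\|f\|_\infty\le R,\qquad \|f\|_{C^\alpha([q_\tau-\zeta,q_\tau+\zeta])}\le R,\qquad f(q_\tau)\ge r.
\]
The class $\mathcal D^\beta(R,\gamma)$ consists of the probability densities $f_\eps$ with $\int|x|^\gamma f_\eps(x)\dd x\le R$ and
\begin{equation}\label{eq:D}
R^{-1}(1+|u|)^{-\beta}\le|\phi_\eps(u)|\le R(1+|u|)^{-\beta},\qquad
|\phi_\eps'(u)|\le R(1+|u|)^{-\beta-1},\qquad u\in\R.
\end{equation}
For $\gamma=0$ there is no moment condition.

Limits are taken as $n\wedge m\to\infty$. We write $A=\OP(B)$ if $\lim_{C\to\infty}\limsup\sup P(|A|>CB)=0$. The supremum runs over $f\in\mathcal C^\alpha(R,r,\zeta)$, over $f_\eps\in\mathcal D^\beta(R,\gamma)$ and over all joint laws of the two i.i.d.\ samples. The symbol $\oP$ is uniform in the same sense. The constants in $\lesssim$ and $\asymp$ do not depend on the densities, on the sample sizes or on the level $j$ introduced next.

Our estimator is built from dyadic frequency blocks. Fix an even function $w_0\in C^\infty(\R)$ with $\ind_{[-1,1]}\le w_0\le\ind_{[-2,2]}$, and let $K:=\F^{-1}w_0$ and $I_0:=[-2,2]$. For $j\ge1$ the function $w_j(u):=w_0(2^{-j}u)-w_0(2^{1-j}u)$ is supported in $I_j:=\{2^{j-1}\le|u|\le2^{j+1}\}$. Define
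\[
\Pi_j[a](x):=\frac1{2\pi}\int_{I_j}\e^{-\ii ux}\,\frac{w_j(u)}{-\ii u}\,a(u)\dd u,\qquad j\ge0.
\]
Then $F=\sum_{j\ge0}T_j$, where $T_0:=F*K$ and $T_j:=\Pi_j[\phi_X]$ for $j\ge1$.

The estimator of $\phi_\eps$ depends on the block. It involves a number $\bar\beta>0$, which equals $\beta$ in this section and is estimated in the next. Call the level $j$ \emph{low} if $2^{j(2\bar\beta+1)}\le m$, and \emph{high} otherwise. Let
\[
M_j:=\begin{cases}m\,2^{-2j\bar\beta},&\bar\beta\le1,\\ m^{1/2}2^{-j(\bar\beta-1/2)},&\bar\beta>1,\end{cases}
\qquad N_j:=1\vee\frac{M_j}{\log^4(\e M_j)},\qquad s_j:=2^{-j}N_j.
\]
Only levels with $M_j\ge1$ will be used. A level is low if and only if $M_j\ge2^j$. With $\Lambda(x):=(8\sin(x/8)/x)^2$ we set
\begin{equation}\label{eq:phij}
\widehat\phi_j(u):=\begin{cases}\phi_{\eps,m}(u),&j\text{ low},\\[2pt]
\dfrac1m\displaystyle\sum_{k=1}^m\Lambda(\eps_k^*/s_j)\,\e^{\ii u\eps_k^*},&j\text{ high}.\end{cases}
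\end{equation}
On a high level, $\widehat\phi_j$ is thus a moving average of $\phi_{\eps,m}$ over a window of length $1/(2s_j)$. Let $F_n$ be the empirical distribution function of $(Y_i)$ and put
\[
\widehat T_0:=F_n*K+\Pi_0\big[\phi_n(1/\phi_{\eps,m}-1)\big],\qquad
\widehat T_j:=\Pi_j\big[\phi_n/\widehat\phi_j\big],\quad j\ge1.
\]
A term $\Pi_j[\cdot]$ is set to zero if its denominator vanishes somewhere on $I_j$. Given an integer $J$ and continuous functions $\Theta_j\colon\R\to\R$ with $\Theta_j(0)=0$, define
\begin{equation}\label{eq:est}
\widehat F(x):=\widehat T_0(x)+\sum_{j=1}^J\Theta_j\big(\widehat T_j(x)\big),\qquad
\widehat q_\tau:=\min\{x\in\R:\widehat F(x)=\tau\}.
\end{equation}
The function $\widehat F$ is real and continuous. By the Riemann--Lebesgue lemma its limits at $\mp\infty$ are $0$ and $1$, so $\widehat q_\tau$ always exists.

\begin{theorem}\label{th:upper}
Let $\alpha,\beta,R,r,\zeta>0$ and $\gamma\ge0$. Take $\bar\beta=\beta$, and let $J$ be the largest integer with $2^{-J(\alpha+1)}\ge\varrho_{n,m}$. If $\beta>1$ and $\alpha<1/2$, let $\Theta_j$ be the projection onto $[-c_j,c_j]$, where $c_j:=2^{J-j}2^{-j(\alpha+1)}$. Otherwise let $\Theta_j$ be the identity. Then, uniformly over $f\in\mathcal C^\alpha(R,r,\zeta)$ and $f_\eps\in\mathcal D^\beta(R,\gamma)$ and under any dependence between the two samples,
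\[
|\widehat q_\tau-q_\tau|=\OP\big(\psi_n(\alpha,\beta)\vee m^{-\kappa(\alpha,\beta)}\big).
\]
\end{theorem}

We indicate where the gain comes from. To first order, the error that the second sample causes in a low block $\widehat T_j$ is an average of $m$ independent variables. Its variance is of order $m^{-1}2^{j(2\beta-2)}\int_{I_j}|\phi_X|^2$. The integral can be of order $2^j$ for a law with atoms, but it is bounded for a bounded density. Balancing $m^{-1/2}2^{j(\beta-1)}$ against the bias $2^{-j(\alpha+1)}$ gives the exponent $(\alpha+1)/(2\alpha+2\beta)$.

For $\alpha<1/2$ this balance would take place on a high level, where one can do better. By the derivative bound in \eqref{eq:D}, the deconvolution kernel of block $j$ is concentrated near the origin. The rough part of $f$ lies away from $q_\tau$, so it contributes at most $2^{-3j/2}$ to the error, as long as the estimated kernel is concentrated as well. The taper in \eqref{eq:phij} ensures this. It also controls the product of the errors of the two samples, which is why no independence is needed.

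\subsection{Lower bounds}

The next theorem holds over the same classes as Theorem~\ref{th:upper}. Some condition on $R$ is needed, since the classes are empty for small $R$.

\begin{theorem}\label{th:lower}
Let $\alpha,\beta,r,\zeta>0$ and $\gamma\ge0$, and let the two samples be independent. There is an $R_0$ such that for all $R\ge R_0$ and all $C>0$
\[
\liminf_{n\wedge m\to\infty}\ \inf_{\bar q}\ \sup_{f\in\mathcal C^\alpha(R,r,\zeta)}\ \sup_{f_\eps\in\mathcal D^\beta(R,\gamma)}
P\big(|\bar q-q_\tau|>C\varrho_{n,m}\big)>0,
\]
where $\bar q$ ranges over all estimators based on both samples.
\end{theorem}

For the term in $m$ we use the device of Neumann \cite{Neu}, also employed in \cite{DRT}, of moving a convolution factor from $f_\eps$ to $f$. This leaves the law of $Y_i$ unchanged. The new ingredient is a bounded substitute for the atom in \cite{DRT}. Far from the quantile we place many small oscillations with Rudin--Shapiro signs, and we perturb the error law by their mirror image. The two patterns add up coherently only at the quantile. The Fourier transform of the perturbation remains flat enough to respect \eqref{eq:D}.

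\subsection{Discussion and extension}

For every $\beta>1/2$ we have $\kappa(\alpha,\beta)>(\alpha+1)/(2\alpha+2\beta+1)$. For example, if $\alpha=1$, the term $m^{-2/5}$ of \cite{DRT} becomes $m^{-1/2}$ for $\beta=1$, and $m^{-2/7}$ becomes $m^{-1/3}$ for $\beta=2$. An error sample that is polynomially smaller than the main sample therefore already yields the rate of a known error law. For $\beta>1$ and $\alpha\ge1/2$, the necessary and sufficient size is $m\gtrsim n^{(2\alpha+2\beta)/(2\alpha+2\beta+1)}$.

If $\alpha\ge1/2$, all levels in Theorem~\ref{th:upper} are low. With probability tending to one, $\widehat F$ is then the integrated density estimator of \cite{DRT} with kernel $K$ and bandwidth $2^{-J}$. So their plug-in method is optimal in this range once the bandwidth is chosen in this way. If moreover $\beta\ne1$, the derivative bound in \eqref{eq:D} can be replaced by any moment condition $\gamma>0$; see Remark~\ref{rem:noder}.

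The proofs also give $|\widehat F(q_\tau)-F(q_\tau)|=\OP(\varrho_{n,m})$. The alternatives in the lower bound separate the values of $F$ at a fixed point by the same order.

\section{Adaptive estimation}\label{sec:adapt}

The estimator of Theorem~\ref{th:upper} depends on $\alpha$ and $\beta$. We now estimate $\beta$ directly, and we adapt to $\alpha$ by applying the soft thresholding of Donoho and Johnstone \cite{DJ} to the blocks. Let
\[
\widehat l:=m\wedge\inf\{l\in\mathbb N:|\phi_{\eps,m}(2^l)|\le m^{-1/4}\},\qquad \widetilde\beta:=\frac{\log_2m}{4\widehat l}.
\]
If $\widetilde\beta$ is within $\frac14(\log m)^{-1/2}$ of $1/2$ or of $1$, let $\bar\beta$ be that number. Otherwise let $\bar\beta:=\widetilde\beta$. Fix any sequence $\omega_m\to\infty$ with $1\le\omega_m\le\log m$. Let $J$ be the largest positive integer with
\begin{equation}\label{eq:Jad}
4^J\le n\wedge m,\qquad 2^{J(2\bar\beta+1)}\le n/\log^4n,\qquad M_J\ge\omega_m,
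\end{equation}
and $J:=0$ if there is none. The noise levels of block $j$ due to the two samples are measured by
\begin{equation}\label{eq:mu}
\widehat\sigma_j^2:=\frac{\widehat R}{2\pi n}\int_{I_j}\frac{w_j(u)^2}{u^2|\widehat\phi_j(u)|^2}\dd u,\qquad
\mu_j:=\big(m^{-1/2}2^{j(\bar\beta-1)}\big)\wedge2^{-3j/2},
\end{equation}
where $\widehat R:=1+\|\F^{-1}[\phi_nw_0(2^{-J-2}\,\cdot)]\|_\infty$. The adaptive estimator $\widetilde q_\tau$ is given by \eqref{eq:est} with $\Theta_j(z):=\operatorname{sign}(z)(|z|-\lambda_j)_+$ and
\[
\lambda_j:=4\widehat\sigma_j\sqrt{\log\log n}\;\ind_{\{\bar\beta>1/2\}}+\omega_m\mu_j\ind_{\{\bar\beta>1\}}.
\]

\begin{theorem}\label{th:adapt}
Let $\alpha,\beta,R,r,\zeta>0$ and $\gamma\ge0$. Uniformly over $f\in\mathcal C^\alpha(R,r,\zeta)$ and $f_\eps\in\mathcal D^\beta(R,\gamma)$ and under any dependence between the two samples, $|\widetilde q_\tau-q_\tau|=\OP(\varrho^*_{n,m})$, where
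\[
\varrho^*_{n,m}:=\begin{cases}
\psi_n(\alpha,\beta)\vee m^{-1/2},&\beta\le1/2,\\
\psi_{n/\log\log n}(\alpha,\beta)\vee m^{-1/2},&1/2<\beta\le1,\\
\psi_{n/\log\log n}(\alpha,\beta)\vee\omega_m m^{-\kappa(\alpha,\beta)},&\beta>1.
\end{cases}
\]
\end{theorem}

The term in $m$ needs no iterated logarithm, because $\int|\phi_X|^2$ is shared among the blocks and only few of them can have maximal variance. In the term in $n$, the iterated logarithm is the familiar price of adaptation in probability; see Spokoiny \cite{Spo}, Cai and Low \cite{CaiLow} and, for a known error law, the discussions in \cite{DGJ,DRT}. The next theorem shows that both losses are necessary in the present model.

\begin{theorem}\label{th:adlower}
Let $0<\alpha_1<\alpha_2$, $r,\zeta>0$ and $\gamma\ge0$, and let $R$ be large enough. Let the two samples be independent, and let $\bar q$ be any sequence of estimators.
\begin{enumerate}
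\item[(i)] Let $\beta>1/2$ and let $m=m_n$ be arbitrary. There are $c>0$ and $\alpha\in[\alpha_1,\alpha_2]$ such that
\[
\limsup_{n\to\infty}\ \sup_{f\in\mathcal C^\alpha(R,r,\zeta)}\ \sup_{f_\eps\in\mathcal D^\beta(R,\gamma)}
P\big(|\bar q-q_\tau|>c\,\psi_{n/\log\log n}(\alpha,\beta)\big)\ge\tfrac12.
\]
\item[(ii)] Let $\beta>1$ and $\alpha_1\ge1/2$, and let $n=n_m\to\infty$ be arbitrary. Then $|\bar q-q_\tau|=\OP(m^{-\kappa(\alpha,\beta)})$ cannot hold for both $\alpha=\alpha_1$ and $\alpha=\alpha_2$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:rates}}

We write $q=q_\tau$, $\alpha':=\alpha\vee\frac12$ and $\|Z\|_{P,p}:=\E[|Z|^p]^{1/p}$. The preparations are stated so that they also apply to the adaptive estimator. Let $\bar\beta$ and $J$ be deterministic and satisfy
\begin{equation}\label{eq:adm}
\begin{gathered}
|\bar\beta-\beta|\lesssim1/\log m,\qquad \bar\beta>1\iff\beta>1,\\
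4^J\le n\wedge m,\qquad 2^{J(2\bar\beta+1)}\le n/\log^4n,\qquad M_J\ge1.
\end{gathered}
\end{equation}
Then $2^{j\bar\beta}\asymp2^{j\beta}$ for $j\le J+1$, which we use without further mention. Put $\sigma_j:=n^{-1/2}2^{j(\beta-1/2)}$. The minimum that defines $\mu_j$ in \eqref{eq:mu} is attained by its first term on low levels and by its second term on high levels.

We record three consequences of \eqref{eq:D}:
\begin{equation}\label{eq:feps}
P(|\eps_1|>y)\le2R/y,\qquad f_\eps(y)\lesssim1/|y|\ \text{ a.e.},\qquad \|f_\eps\|_\infty\lesssim1\ \text{ if }\beta>1.
\end{equation}
The first follows from $P(|\eps_1|>2/t)\le t^{-1}\int_{-t}^t|1-\phi_\eps|$ and $|1-\phi_\eps(u)|\le R|u|$. The second holds because $\ii yf_\eps(y)$ has the integrable Fourier transform $\phi_\eps'$ in the sense of distributions. The third holds because $\phi_\eps$ is integrable for $\beta>1$.

\subsubsection{Two lemmas}

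For $j\ge1$ let $f_j:=\F^{-1}[(w_0(2^{-j-1}\cdot)-w_0(2^{2-j}\cdot))\phi_X]$, so that $\F f_j=\phi_X$ on $I_j$. Since $\|f\|_{L^2}^2\le R$, Plancherel's identity shows that
\[
e_j:=\|f_j\|_{L^2}+2^{-j\alpha}\qquad\text{satisfies}\qquad\sum_{j\ge1}e_j^2\lesssim1.
\]
For a Lipschitz function $a$ on $I_j$ and $s\ge2^{-j}$ define
\[
\|a\|_{j,s}^2:=2^{-j}\int_{I_j}\big(|a|^2+s^{-2}|a'|^2\big).
\]

\begin{lemma}\label{lem:det}
Let $j\ge1$ and $s\ge2^{-j}$.
\begin{enumerate}
\item[(i)] We have $\|T_j\|_\infty\lesssim2^{-j}$. For $|x-q|\le3\zeta/4$ we have $|T_j(x)|\lesssim2^{-j(\alpha+1)}$ and $|f_j(x)|\lesssim2^{-j\alpha}$.
\item[(ii)] For $h\in L^2(\R)$ and $x\in\R$,
\[
|\Pi_j[a\,\F h](x)|\lesssim2^{-j/2}\|a\|_{j,s}\Big(\int\frac{|h(x-y)|^2}{1+y^2/s^2}\dd y\Big)^{1/2}.
\]
\item[(iii)] For $|x-q|\le\zeta/2$ we have $|\Pi_j[a\phi_X](x)|\lesssim2^{-j/2}\big(2^{-j\alpha}s^{1/2}+se_j\big)\|a\|_{j,s}$.
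\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $f_j$ and $2^jT_j$ have the form $f*(2^jk(2^j\cdot))$ with a fixed Schwartz function $k$ whose moments all vanish. This gives the global bound. If $|x-q|\le3\zeta/4$, then $f(x-y)$ differs from its Taylor polynomial at $x$ by $\mathcal O(|y|^\alpha)$ for all $y\in\R$. For $|y|\le\zeta/4$ this is the H\"older condition, and for $|y|>\zeta/4$ it holds because $f$ and the Taylor coefficients are bounded. The local bounds follow.

(ii) The multiplier $w_j(u)/u$ is $\mathcal O(2^{-j})$ and its derivative is $\mathcal O(2^{-2j})$. By Plancherel's identity, $\int(1+y^2/s^2)|\Pi_j[a](y)|^2\dd y\lesssim2^{-j}\|a\|_{j,s}^2$. Now apply the Cauchy--Schwarz inequality to $\Pi_j[a\F h]=h*\Pi_j[a]$.

(iii) Take $h=f_j$ in (ii). The range $|y|\le\zeta/4$ contributes $\mathcal O(2^{-2j\alpha}s)$ to the integral by (i). The remaining range contributes $\mathcal O(s^2e_j^2)$.
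\end{proof}

Next we study the relative errors $\delta_j:=\widehat\phi_j/\phi_\eps-1$ and the event
\[
\Omega:=\Big\{\sup_{u\in I_j}|\delta_j(u)|\le\tfrac12\text{ for }j=0,\dots,J\Big\}.
\]
On a high level put $p_j:=1$ if $\beta\le1$ and $p_j:=s_j$ if $\beta>1$. From \eqref{eq:feps} and $1\le N_j\le M_j<2^j\le m$ we obtain
\begin{equation}\label{eq:pj}
\E\big[(1+|\eps_1|/s_j)^{-2}\big]\lesssim p_j,\qquad mp_j\ge1,\qquad
\frac{2^{2j\beta}p_j}{m}\lesssim\frac1{M_j},\qquad s_j\lesssim m^{1/2}2^{-j(\beta+1/2)}.
\end{equation}

\begin{lemma}\label{lem:delta}
Let $1\le j\le J$ and $u\in I_j$. If $j$ is low, then $\E\delta_j(u)=0$ and $\|\delta_j(u)\|_{P,4}\lesssim2^{j\beta}m^{-1/2}$. If $j$ is high, then
\[
|\E\delta_j(u)|+s_j^{-1}|\E\delta_j'(u)|\lesssim N_j^{-1},\qquad
\|\delta_j(u)\|_{P,4}+s_j^{-1}\|\delta_j'(u)\|_{P,4}\lesssim M_j^{-1/2}.
\]
Moreover, $P(\Omega^c)\lesssim M_J^{-1}+\mathrm o(1)$.
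\end{lemma}

\begin{proof}
Consider $m$ i.i.d.\ variables that are bounded by a constant and have second moment $\mathcal O(p)$, where $mp\ge1$. Their centered average has fourth moment $\mathcal O(p^2/m^2+p/m^3)=\mathcal O(p^2/m^2)$. With $p=1$ this proves the claim for low levels.

Let $j$ be high. The taper $\Lambda$ is the characteristic function of a triangular variable $S$ on $[-1/4,1/4]$. Hence $\E\widehat\phi_j(u)=\E\phi_\eps(u+S/s_j)$, and $|S/s_j|\le2^{j-2}\le|u|/2$. By \eqref{eq:D},
\[
|\E\widehat\phi_j(u)-\phi_\eps(u)|\lesssim2^{-j\beta}/N_j,\qquad|\E\widehat\phi_j'(u)|\lesssim2^{-j(\beta+1)}.
\]
Together with $|\phi_\eps'/\phi_\eps|\lesssim2^{-j}=s_j/N_j$ on $I_j$, this bounds the expectations. The summands of $\widehat\phi_j(u)$ and of $s_j^{-1}\widehat\phi_j'(u)$ are $\mathcal O((1+|\eps_k^*|/s_j)^{-1})$. By \eqref{eq:pj}, the centered parts of $\delta_j(u)$ and $s_j^{-1}\delta_j'(u)$ therefore have $\|\cdot\|_{P,4}$-norm $\mathcal O(2^{j\beta}(p_j/m)^{1/2})=\mathcal O(M_j^{-1/2})$. Since $N_j^{-1}\lesssim M_j^{-1/2}$, the moment bounds follow.

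On a high level we have
\[
\E\sup_{I_j}|\delta_j|^4\lesssim2^{-j}\int_{I_j}\E|\delta_j|^4+\int_{I_j}\E\big[|\delta_j|^3|\delta_j'|\big]\lesssim\frac{1+N_j}{M_j^2}\lesssim\frac1{M_j}.
\]
As $M_j$ decreases geometrically, the high levels contribute $\mathcal O(1/M_J)$ to $P(\Omega^c)$.

On the low levels, $|u|\le2\sqrt m$ and $|\phi_\eps(u)|\gtrsim m^{-\beta/(2\beta+1)}$. By \eqref{eq:feps}, $\max_k|\eps_k^*|\le m^2$ with probability at least $1-2R/m$, and then $\phi_{\eps,m}-\phi_\eps$ has Lipschitz constant at most $m^2+R$. Hoeffding's inequality on a grid of mesh $m^{-3}$ gives
\[
\sup_{|u|\le2\sqrt m}|\phi_{\eps,m}(u)-\phi_\eps(u)|=\OP\big((\log m/m)^{1/2}\big).
\]
So the low levels contribute $\mathrm o(1)$.
\end{proof}

\subsubsection{The stochastic error}

Put $Z_j:=\widehat T_j-T_j$, $\xi:=(\phi_n-\phi_Y)/\phi_\eps$ and $A_j:=\Pi_j[\xi]$. Thus $A_j$ is the error that remains when $f_\eps$ is known. A bound holds \emph{on $\Omega$} if it holds after its left-hand side is multiplied by $\ind_\Omega$.

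\begin{proposition}\label{pr:main}
Assume \eqref{eq:adm}. Then $\|A_j(x)\|_{P,2}\lesssim\sigma_j$ for $j\ge1$, and the following bounds hold on $\Omega$.
\begin{enumerate}
\item[(a)] $\|Z_0\|_\infty=\OP((n\wedge m)^{-1/2})$ and $\sum_{j=1}^J\|Z_j\|_\infty=\oP(1)$.
\item[(b)] $\sum_{j=1}^J|Z_j(x)-Z_j(q)|\le\oP(1)\big(|x-q|+(n\wedge m)^{-1}\big)$, simultaneously for all $|x-q|\le\zeta/4$.
\item[(c)] $|Z_j(q)-A_j(q)|\le G(\sigma_j+\mu_j)+D_j$ for $1\le j\le J$, with nonnegative random variables satisfying $G=\OP(1)$ and $\sum_{j=1}^JD_j=\OP(m^{-\kappa})$.
\item[(d)] If $\beta\le1$ and $k\le J$ is deterministic, then $\sum_{j=1}^kZ_j(q)=\OP\big((\sum_{j=1}^k\sigma_j^2)^{1/2}+m^{-1/2}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Level zero.} Let $F_Y$ be the distribution function of $Y_1$. We have $T_0=F_Y*K+\Pi_0[\phi_Y(1/\phi_\eps-1)]$, because both sides have the same derivative and vanish at $-\infty$. On $\Omega$ it follows that
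\[
\|Z_0\|_\infty\lesssim\|F_n-F_Y\|_\infty+\int_{-2}^2\Big(|\phi_n-\phi_Y|(u)+\frac{|\phi_{\eps,m}-\phi_\eps|(u)}{|u|}\Big)\dd u.
\]
Since $m\E|\phi_{\eps,m}(u)-\phi_\eps(u)|^2=1-|\phi_\eps(u)|^2\le2R|u|$, the first claim in (a) follows.

\emph{Step 2: Decomposition.} From now on $1\le j\le J$ and $|x-q|\le\zeta/4$. On $\Omega$,
\begin{equation}\label{eq:dec}
Z_j=\Pi_j\Big[\frac{\xi-\phi_X\delta_j}{1+\delta_j}\Big]=A_j-B_j-L_j+Q_j,
\end{equation}
where
\[
B_j:=\Pi_j\Big[\frac{\xi\delta_j}{1+\delta_j}\Big],\quad
L_j:=\Pi_j[\phi_X(\delta_j-\E\delta_j)],\quad
Q_j:=\Pi_j[\phi_X\rho_j],\quad\rho_j:=\frac{\delta_j^2}{1+\delta_j}-\E\delta_j.
\]
The density of $Y_1$ is bounded by $R$. For bounded $a$ with compact support, Plancherel's identity therefore gives
\begin{equation}\label{eq:varY}
\E\big|\F^{-1}[a\xi](y)\big|^2\le\frac{R}{2\pi n}\int\frac{|a|^2}{|\phi_\eps|^2},\qquad y\in\R.
\end{equation}
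In particular, $\|A_j(x)\|_{P,2}\lesssim\sigma_j$ and $\|\sum_{j=1}^kA_j(x)\|_{P,2}^2\lesssim\sum_{j=1}^k\sigma_j^2$.

We shall use the weights
\[
\eta_j:=\begin{cases}m^{-1/2}2^{j(\beta+1/2)},&j\text{ low},\\ \log^{-2}(\e M_j),&j\text{ high},\end{cases}
\qquad
t_j:=\begin{cases}0,&j\text{ low},\\ 2^{-j(\alpha+1)}N_j^{-1/2},&j\text{ high}.\end{cases}
\]
They satisfy
\begin{equation}\label{eq:sums}
\sum_{j=1}^J\eta_j\lesssim1,\qquad\sum_{j=1}^Jt_j\lesssim m^{-\kappa}.
\end{equation}
The first bound holds because $M_j$ decreases geometrically and $M_J\ge1$. For the second, note that $t_j\lesssim2^{-j(\alpha+1)}M_j^{-\theta}$ for every $\theta\in((\frac12-\alpha)_+,\frac12)$. Choose $\theta$ such that this geometric sequence, computed with $\bar\beta=\beta$, is not constant. Its sum is then bounded by a multiple of its values at the two ends of the high range. At the lower end $2^j\asymp M_j\asymp m^{1/(2\beta+1)}$, which gives $\mathcal O(m^{-(\alpha'+1)/(2\beta+1)})$. At the upper end $M_j\asymp1$, which gives $m^{-(\alpha+1)/(2\beta)}$ for $\beta\le1$ and $m^{-(\alpha+1)/(2\beta-1)}$ for $\beta>1$. Each of these is $\mathcal O(m^{-\kappa})$.

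\emph{Step 3: The mixed term.} We claim that
\begin{equation}\label{eq:B}
\E[|B_j(x)|\ind_\Omega]\lesssim\eta_j\sigma_j.
\end{equation}
On a low level the left-hand side is at most a multiple of
\[
2^{-j}\int_{I_j}\|\xi(u)\|_{P,2}\|\delta_j(u)\|_{P,2}\dd u\lesssim2^{2j\beta}(nm)^{-1/2}=\eta_j\sigma_j.
\]
On a high level apply Lemma~\ref{lem:det}(ii) with $h=\F^{-1}[\xi\ind_{I_j}]$, $a=\delta_j/(1+\delta_j)$ and $s=s_j$. By \eqref{eq:varY}, $\E|h(y)|^2\lesssim2^{2j}\sigma_j^2$ for all $y$. By Lemma~\ref{lem:delta}, $\E[\|a\|_{j,s}^2\ind_\Omega]\lesssim1/M_j$. The Cauchy--Schwarz inequality now gives
\[
\E[|B_j(x)|\ind_\Omega]\lesssim2^{-j/2}M_j^{-1/2}s_j^{1/2}2^j\sigma_j=(N_j/M_j)^{1/2}\sigma_j\lesssim\eta_j\sigma_j.
\]
This is the only term that involves both samples, and no independence was used.

\emph{Step 4: The remainder.} On a low level, $|Q_j(x)|\lesssim2^{-j}\int_{I_j}|\phi_X||\delta_j|^2$ on $\Omega$, and $\int_{I_j}|\phi_X|\lesssim2^{j/2}e_j$. On a high level, $|(\delta_j^2/(1+\delta_j))'|\lesssim|\delta_j||\delta_j'|$ on $\Omega$. Hence $\E[\|\rho_j\|_{j,s_j}^2\ind_\Omega]\lesssim N_j^{-2}$ by Lemma~\ref{lem:delta}, and Lemma~\ref{lem:det}(iii) applies. We obtain
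\begin{equation}\label{eq:Q}
\|Q_j(x)\ind_\Omega\|_{P,2}\lesssim\begin{cases}
m^{-1}2^{j(2\beta-1/2)}e_j\asymp\eta_j\mu_je_j,&j\text{ low},\\
2^{-j/2}\big(2^{-j\alpha}s_j^{1/2}+s_je_j\big)/N_j=t_j+\mu_je_j,&j\text{ high}.
\end{cases}
\end{equation}

\emph{Step 5: The linear term.} Let $\Gamma_j:=\Pi_j[\phi_X/\phi_\eps]$. Plancherel's identity and Lemma~\ref{lem:det}(iii) with $a=1/\phi_\eps$ and $s=2^{-j}$ yield
\begin{equation}\label{eq:Gamma}
\|\Gamma_j\|_{L^2}\lesssim2^{j(\beta-1)}e_j,\qquad
\sup_{|y-q|\le\zeta/2}|\Gamma_j(y)|\lesssim2^{j(\beta-1)}\big(2^{-j\alpha}+2^{-j/2}e_j\big).
\end{equation}
The variable $L_j(x)$ is the centered average of $\Gamma_j(x-\eps_k^*)$ on a low level, and of $\Lambda(\eps_k^*/s_j)\Gamma_j(x-\eps_k^*)$ on a high level. We split the second moment of a summand. On $\{|\eps_k^*|\le\zeta/4\}$ we use the second bound in \eqref{eq:Gamma}. On the complement $f_\eps$ is bounded by \eqref{eq:feps}, and we use the first.

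On a low level this gives $\|L_j(x)\|_{P,2}\lesssim\mu_je_j$, since $2^{-j\alpha}\le e_j$. On a high level we have in addition $\E\Lambda(\eps_1/s_j)^2\lesssim p_j$, and $\Lambda(y/s_j)\lesssim s_j$ for $|y|>\zeta/4$. Thus
\[
\|L_j(x)\|_{P,2}\lesssim(p_j/m)^{1/2}2^{j(\beta-1)}\big(2^{-j\alpha}+2^{-j/2}e_j\big)+m^{-1/2}s_j2^{j(\beta-1)}e_j.
\]
By \eqref{eq:pj} and \eqref{eq:Q}, we conclude that on all levels
\begin{equation}\label{eq:LQ}
\big\|(|L_j(x)|+|Q_j(x)|)\ind_\Omega\big\|_{P,2}\lesssim t_j+\mu_je_j.
\end{equation}

\emph{Step 6: Proof of (a) and (b).} Summing geometric series and using \eqref{eq:adm}, we find
\[
\Sigma:=\sum_{j=1}^J2^j(\sigma_j+\mu_j+t_j)\lesssim(\log n)^{-2}+m^{-(\alpha\wedge1/2)/(2\beta+1)}.
\]
The first equality in \eqref{eq:dec} gives
\[
\E[\|Z_j\|_\infty\ind_\Omega]\lesssim2^{-j}\int_{I_j}\big(\E|\xi|+|\phi_X|\,\E|\delta_j|\big)\lesssim2^j(\sigma_j+\mu_j).
\]
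This completes (a). The operator $a\mapsto2^{-j}\Pi_j[a]'$ has the multiplier $2^{-j}w_j$. This multiplier is supported in $I_j$, is $\mathcal O(2^{-j})$ and has derivative $\mathcal O(2^{-2j})$. No other property of $\Pi_j$ was used in Lemma~\ref{lem:det}(ii),(iii) or in Steps 2--5. Hence $\sum_j\E[|Z_j'(x)|\ind_\Omega]\lesssim\Sigma$. With $\Delta:=(n\wedge m)^{-1}$ we have
\[
\sum_{j=1}^J|Z_j(x)-Z_j(q)|\le(|x-q|+\Delta)\int_{|y-q|\le\zeta/4}\frac{\sum_{j=1}^J|Z_j'(y)|}{|y-q|+\Delta}\dd y.
\]
On $\Omega$ the integral has expectation $\mathcal O(\Sigma\log(n\wedge m))=\mathrm o(1)$. This proves (b).

\emph{Step 7: Proof of (c) and (d).} Put $S_j:=(|L_j(q)|+|Q_j(q)|)\ind_\Omega/(t_j+\mu_je_j)$, so that $\E S_j^2\lesssim1$ by \eqref{eq:LQ}. The inequality in (c) holds with
\[
D_j:=t_jS_j,\qquad G:=\sum_{j=1}^J\frac{|B_j(q)|\ind_\Omega}{\sigma_j}+\Big(\sum_{j=1}^Je_j^2S_j^2\Big)^{1/2}.
\]
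By \eqref{eq:sums} and \eqref{eq:B}, $\E G\lesssim1$ and $\sum_j\E D_j\lesssim m^{-\kappa}$.

For (d), the terms $A_j$ and $B_j$ are covered by Steps 2 and 3. By \eqref{eq:LQ}, the terms $L_j$ and $Q_j$ of the high levels sum to $\OP(m^{-\kappa}+m^{-3/(4\beta+2)})=\OP(m^{-1/2})$. By \eqref{eq:Q} and $\mu_j\le m^{-1/2}$, the same bound holds for the $Q_j$ of the low levels. The sum of the remaining $L_j(q)$ is the centered average of $\Gamma(q-\eps_i^*)$, where $\Gamma$ is the sum of the $\Gamma_j$ over the low levels $j\le k$. Almost every frequency lies in at most two of the sets $I_j$, so \eqref{eq:Gamma} gives $\|\Gamma\|_{L^2}^2\lesssim\sum_je_j^2\lesssim1$. It also gives $\sup_{|y-q|\le\zeta/2}|\Gamma(y)|\lesssim1$. The splitting of Step 5 shows that this average has variance $\mathcal O(1/m)$.
\end{proof}

The following lemma passes from distribution functions to quantiles.

\begin{lemma}\label{lem:inv}
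Suppose that on $\Omega$ we have $\|\widehat F-F\|_\infty=\oP(1)$ and
\begin{equation}\label{eq:loc}
|\widehat F(x)-F(x)|\le\OP(\varrho)+\oP(1)|x-q|\qquad\text{simultaneously for }|x-q|\le\zeta/4.
\end{equation}
Then $|\widehat q_\tau-q|=\OP(\varrho)$ on $\Omega$.
\end{lemma}

\begin{proof}
There is a $\zeta_0\in(0,\zeta/4]$, depending only on the class, such that $f\ge r/2$ on $[q-\zeta_0,q+\zeta_0]$. We have $|F(\widehat q_\tau)-F(q)|=|F(\widehat q_\tau)-\widehat F(\widehat q_\tau)|=\oP(1)$. Since $F$ is monotone, $|\widehat q_\tau-q|\le\zeta_0$ outside an event of vanishing probability. Then \eqref{eq:loc} gives $\frac r2|\widehat q_\tau-q|\le\OP(\varrho)+\oP(1)|\widehat q_\tau-q|$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:upper}}

Write $\varrho=\varrho_{n,m}$. We have $J\to\infty$ and $2^J\le(n\wedge m)^{1/(2\alpha+2)}$. If $\beta>1/2$, then also $2^J\le n^{1/(2\alpha+2\beta+1)}$. If $\beta>1$, then $2^J\le m^{\kappa/(\alpha+1)}\le m^{1/(2\beta-1)}$. Hence \eqref{eq:adm} holds eventually, and $\sum_{j\le J}\sigma_j^2\lesssim\psi_n(\alpha,\beta)^2$. By Lemma~\ref{lem:det}(i), $\sum_{j>J}|T_j(x)|$ is $\mathcal O(\varrho)$ for $|x-q|\le\zeta/4$ and is $\mathrm o(1)$ uniformly on $\R$.

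\emph{Case $\beta\le1$.} Here $M_J\ge m^{\alpha/(\alpha+1)}$, so $P(\Omega)\to1$. Parts (a), (b) and (d) of Proposition~\ref{pr:main} verify the conditions of Lemma~\ref{lem:inv}.

\emph{Case $\beta>1$, $\alpha\ge1/2$.} Here $2^J\le m^{1/(2\alpha+2\beta)}$. All levels are low, so $M_J\ge2^J$ and $P(\Omega)\to1$. Moreover,
\begin{equation}\label{eq:summu}
\sum_{j=1}^J(\sigma_j+\mu_j)\lesssim\varrho,
\end{equation}
because $\sum_{j\le J}\mu_j\lesssim m^{-1/2}2^{J(\beta-1)}\le m^{-\kappa}$. Parts (a)--(c) of Proposition~\ref{pr:main} verify the conditions of Lemma~\ref{lem:inv}.

\emph{Case $\beta>1$, $\alpha<1/2$.} Now \eqref{eq:summu} follows from $\sum_{j\ge1}\mu_j\lesssim m^{-3/(4\beta+2)}$. Fix a large integer $d$ and apply Proposition~\ref{pr:main} with $J-d$ in place of $J$. The corresponding event satisfies $P(\Omega^c)\lesssim2^{-d(\beta-1/2)}+\mathrm o(1)$. For $j\le J-d$ we use
\[
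|\Theta_j(\widehat T_j)-T_j|\le|Z_j|+(|T_j|-c_j)_+.
\]
If $d$ is large, the last term vanishes for $|x-q|\le\zeta/4$. On $\R$ its sum over $j$ is at most $\sum_j(C2^{-j}-c_j)_+$, which tends to zero by dominated convergence. For $J-d<j\le J$ we use $|\Theta_j(\widehat T_j)-T_j|\le c_j+|T_j|$. For fixed $d$, these $d$ terms are $\mathcal O(\varrho)$ near $q$ and $\mathrm o(1)$ on $\R$. Lemma~\ref{lem:inv} now yields
\[
\lim_{C\to\infty}\limsup\,\sup P(|\widehat q_\tau-q|>C\varrho)\lesssim2^{-d(\beta-1/2)}.
\]
The estimator does not depend on $d$, so we may let $d\to\infty$.\qed

\begin{remark}\label{rem:noder}
Let $\alpha\ge1/2$, $\beta\ne1$ and $\gamma>0$, and drop the derivative bound from \eqref{eq:D}. We may assume $\gamma\le1$. Only low levels occur, and the proof needs three changes. First, $\phi_\eps$ is $\gamma$-H\"older and $\max_k|\eps_k^*|\le m^{2/\gamma}$ with probability tending to one, so the grid argument in Lemma~\ref{lem:delta} works with a finer polynomial mesh. Second, in Step 1 we use $|1-\phi_\eps(u)|\lesssim|u|^\gamma$. Third, $\F[\Gamma_j^2]$ is bounded by $\|\Gamma_j\|_{L^2}^2$ and is supported in $[-2^{j+2},2^{j+2}]$, whence
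\[
m\,\E L_j(x)^2\le(\Gamma_j^2*f_\eps)(x)\lesssim2^{2j(\beta-1)}e_j^2\int_{|u|\le2^{j+2}}|\phi_\eps(u)|\dd u.
\]
For $\beta>1$ this is the bound of Step 5. For $\beta<1$ it gives $\|L_j(x)\|_{P,2}\lesssim m^{-1/2}2^{j(\beta-1)/2}$. This is summable, and it adds $\mathcal O(m^{-1/6})$ to $\Sigma$ because $2^J\le m^{1/3}$. So Theorem~\ref{th:upper} remains true.
\end{remark}

\subsubsection{Proof of Theorem~\ref{th:lower}}

Any test between two laws with Kullback--Leibler divergence at most $D$ has maximal error probability at least $\e^{-D}/4$ (Tsybakov \cite{Tsy}, Theorem 2.2). We construct two kinds of pairs of models. In the first kind, the error laws agree, the laws of $Y_1$ have $\chi^2$-distance $\mathcal O(1/n)$, and the quantiles differ by at least $c\psi_n$. In the second kind, the laws of $Y_1$ agree, the error laws have $\chi^2$-distance $\mathcal O(1/m)$, and the quantiles differ by at least $cm^{-\kappa}$. Using the pairs designed for $n/D$ or $m/D$ gives total divergence $\mathcal O(D)$. For large $D$ one of them has separation larger than $2C\varrho_{n,m}$, which proves the theorem.

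\emph{Step 1: Building blocks.} Fix an integer $\nu\ge3$ with $2\nu>\gamma+1$, and let $g_*$ be the probability density proportional to $(1+x^2)^{-\nu}$. Its Fourier transform is a multiple of the $\nu$-fold convolution of $\e^{-|u|}$. It is positive and has $2\nu-2\ge\nu+1$ continuous, exponentially decaying derivatives. Let $g_\beta$ be the symmetrized gamma density with Fourier transform $(1+u^2)^{-\beta/2}$, and put $g_0:=(g_*+g_\beta)/2$. Then
\[
\F g_0(u)\asymp(1+|u|)^{-\beta},\qquad|(\F g_0)^{(k)}(u)|\lesssim(1+|u|)^{-\beta-k},\quad k\le\nu+1.
\]
So $g_0\in\mathcal D^\beta(R,\gamma)$ for large $R$. By Fourier inversion, $x^{2\nu}g_\beta(x)$ is bounded, and so is $g_\beta$ if $\beta>1$. Hence $g_0\asymp g_*$ for $\beta>1$.

Let $f_0$ be the shifted and rescaled version of $g_*$ with $\tau$-quantile $0$ and $f_0(0)=2r$. Then $f_0\asymp g_*$ and $f_0*g_0\gtrsim g_*$. Call a sequence of densities $f$ \emph{admissible} if
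\[
\|f\|_\infty+\|f\|_{C^\alpha([-2\zeta,2\zeta])}\lesssim1,\qquad\sup_{|x|\le2\zeta}|f(x)-f_0(x)|\to0,\qquad F(0)\to\tau.
\]
For large $R$ such densities eventually belong to $\mathcal C^\alpha(R,r,\zeta)$. By the mean value theorem their quantiles satisfy
\begin{equation}\label{eq:quant}
q_\tau=\frac{\tau-F(0)}{2r+\mathrm o(1)}.
\end{equation}

Fix an integer $L>\alpha+\beta+\nu$. Let $V$ be the $L$th derivative of a smooth function supported in $(-\frac12,\frac12)$, chosen such that $V(0)=1$. Put $v:=V'$ and $v_U:=g_0*v(U\cdot)$ for $U\ge1$. We have $v_U(x)=\F^{-1}[\F g_0(U\cdot)\F v](Ux)$. The $k$th derivative of $z\mapsto\F g_0(Uz)$ is $\mathcal O(U^{-\beta}|z|^{-\beta-k})$, and $\F v$ is a Schwartz function that vanishes to order $L+1$ at zero. So the product and its first $\nu+1$ derivatives have $L^1$-norm $\mathcal O(U^{-\beta})$. This gives
\begin{equation}\label{eq:vU}
|v_U(x)|\lesssim U^{-\beta}(1+U|x|)^{-\nu-1},\qquad\text{and hence}\qquad
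\int\frac{|v_Uv_{U'}|}{g_*}\lesssim\frac{(UU')^{-\beta}}{U\vee U'}.
\end{equation}

\emph{Step 2: The term $\psi_n$.} Keep $f_\eps=g_0$. Compare $f_0$ with $f:=f_0+H'$, where $H:=a\sum_{j\in\mathcal J}V(2^j\cdot)$ for some $a>0$ and a finite set $\mathcal J\subseteq\mathbb N_0$. Then $F(0)-\tau=a|\mathcal J|$, and by \eqref{eq:vU}
\begin{equation}\label{eq:chiY}
\chi^2(f*g_0,f_0*g_0)\lesssim a^2\sum_{j,k\in\mathcal J}2^{(j+k)(1/2-\beta)}2^{-|j-k|/2}\lesssim a^2\sum_{j\in\mathcal J}2^{j(1-2\beta)}.
\end{equation}
We choose
\[
\begin{array}{llll}
\beta<1/2:&\mathcal J=\{0\},&a=n^{-1/2};&\\[2pt]
\beta=1/2:&\mathcal J=\{1,\dots,l\},&a=(nl)^{-1/2},&2^l\asymp n^{1/(2\alpha+2)};\\[2pt]
\beta>1/2:&\mathcal J=\{l\},&a=2^{-l(\alpha+1)},&2^l\asymp n^{1/(2\alpha+2\beta+1)}.
\end{array}
\]
In each case $\|H'\|_{C^\alpha(\R)}\lesssim a\sum_{j\in\mathcal J}2^{j(\alpha+1)}\lesssim1$ and $\|H'\|_\infty\to0$, so $f$ is eventually a density and is admissible. The distance \eqref{eq:chiY} is $\mathcal O(1/n)$, and $a|\mathcal J|\asymp\psi_n(\alpha,\beta)$. By \eqref{eq:quant} this is a pair of the first kind.

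\emph{Step 3: A scheme for the term in $m$.} Let $f_{[1]}$ be a density with $f_0/2\le f_{[1]}\le2f_0$. Let $H$ be smooth and supported in $[-2\zeta-2,2\zeta+2]$, and put $h:=H'$. We compare the models $(f_{[1]},g_{[1]})$ and $(f_{[2]},g_0)$, where
\[
g_{[1]}:=g_0+g_0*h,\qquad f_{[2]}:=f_{[1]}+f_{[1]}*h.
\]
Then $f_{[1]}*g_{[1]}=f_{[2]}*g_0$, and the distribution functions satisfy
\begin{equation}\label{eq:sep}
F_{[2]}(0)-F_{[1]}(0)=\int f_{[1]}(-y)H(y)\dd y.
\end{equation}
We shall ensure, for a small constant $c_0\le1/2$, that
\begin{equation}\label{eq:condh}
\|h\|_{L^1}\le c_0,\qquad|g_0*h|\le\frac{g_0}2,\qquad|(\F h)'(u)|\lesssim\frac1{1+|u|},\qquad\int\frac{(g_0*h)^2}{g_*}\lesssim\frac1m.
\end{equation}
Since $g_**|h|\lesssim\|h\|_{L^1}g_*$ and $\int h=0$, the first condition makes $f_{[2]}$ a bounded density. For $\beta>1$ it also implies the second condition. The first three conditions and $\F g_{[1]}=(1+\F h)\F g_0$ give $g_{[1]}\in\mathcal D^\beta(R,\gamma)$ for large $R$. By the second and the fourth, the $\chi^2$-distance between $g_{[1]}$ and $g_0$ is $\mathcal O(1/m)$ in both directions.

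For $\beta\le1$ take $f_{[1]}=f_0$ and $H=m^{-1/2}V^2$. Then
\[
|g_0*h(x)|\lesssim m^{-1/2}\int_{x-1}^{x+1}g_0\lesssim m^{-1/2}g_*(x),
\]
so \eqref{eq:condh} holds for large $m$. The density $f_{[2]}$ is admissible, and \eqref{eq:sep} is of exact order $m^{-1/2}$. This settles the case $\beta\le1$. For $\beta>1$ we have
\[
\kappa=\frac{\alpha'+1}{2\alpha'+2\beta}\wedge\frac{\alpha+1}{2\beta-1},
\]
and we treat the two exponents in turn.

\emph{Step 4: Oscillations away from the quantile.} Let $U\asymp m^{1/(2\alpha'+2\beta)}$ be a power of two. By the Rudin--Shapiro construction \cite{Rud}, there are signs $\varsigma_k\in\{-1,1\}$ such that $\mathcal P(z):=\sum_{k=0}^{U-1}\varsigma_k\e^{\ii kz}$ satisfies $\|\mathcal P\|_\infty\le\sqrt{2U}$. Bernstein's inequality for trigonometric polynomials gives $\|\mathcal P'\|_\infty\le U\sqrt{2U}$. With $x_0:=2\zeta+1$ and a small $c>0$ define
\[
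W(x):=\sum_{k=0}^{U-1}\varsigma_kV\big(U(x-x_0)-k\big),\qquad f_{[1]}(x):=f_0(x)+cW(-x),\qquad H:=U^{-\alpha'-1}W.
\]
The summands of $W$ have disjoint supports in $[x_0-\frac12,x_0+1]$ and integrate to zero. Thus $f_{[1]}$ is a density between $f_0/2$ and $2f_0$. It equals $f_0$ on $[-2\zeta,2\zeta]$ and has quantile $0$. Moreover, $\|h\|_{L^1}+\|h\|_\infty\lesssim U^{-\alpha'}$ and $\|f_{[1]}*h\|_{C^\alpha(\R)}\le\|h\|_{C^\alpha(\R)}\lesssim1$. So $f_{[2]}$ is admissible.

We have $\F h(u)=U^{-\alpha'-1}\e^{\ii ux_0}\F v(u/U)\mathcal P(u/U)$. As $\alpha'\ge1/2$, it follows that
\[
|(\F h)'(u)|\lesssim\frac{U^{-\alpha'-1/2}}{1+|u|/U}\le\frac1{1+|u|}.
\]
By \eqref{eq:vU},
\[
|g_0*h(x)|\lesssim U^{-\alpha'-\beta}\sum_{k=0}^{U-1}\big(1+|U(x-x_0)-k|\big)^{-\nu-1}\lesssim m^{-1/2}(1+|x|)^{-\nu-1}.
\]
Hence \eqref{eq:condh} holds for large $m$. Finally, $\|W\|_{L^2}=\|V\|_{L^2}$, and integration by parts gives $\int f_0(-y)W(y)\dd y=\mathcal O(U^{-L})$. So \eqref{eq:sep} equals $U^{-\alpha'-1}(c\|V\|_{L^2}^2+\mathrm o(1))$. By \eqref{eq:quant}, the quantiles differ by the order $m^{-(\alpha'+1)/(2\alpha'+2\beta)}$.

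\emph{Step 5: One oscillation at the quantile.} Let $U:=m^{1/(2\beta-1)}$. For a small $c>0$ put
\[
f_{[1]}(x):=f_0(x)+U^{-\alpha}V(-Ux),\qquad H(x):=cV(Ux).
\]
Then $\|h\|_{L^1}=c\|v\|_{L^1}$ and $\F h(u)=c\F v(u/U)$. By \eqref{eq:vU}, $\int(g_0*h)^2/g_*\lesssim U^{1-2\beta}=1/m$. So \eqref{eq:condh} holds. Both densities are bounded in $C^\alpha(\R)$, and $\|f_{[1]}*h\|_\infty\lesssim\|H\|_{L^1}+U^{-\alpha}\to0$. We have $F_{[1]}(0)-\tau=\mathcal O(U^{-\alpha-1})$, and \eqref{eq:sep} equals $cU^{-\alpha-1}\|V\|_{L^2}^2+\mathcal O(U^{-L-1})$. Thus both densities are admissible, and by \eqref{eq:quant} the quantiles differ by the order $m^{-(\alpha+1)/(2\beta-1)}$.\qed

\subsection{Proofs for Section~\ref{sec:adapt}}

\subsubsection{Proof of Theorem~\ref{th:adapt}}

Write $\varrho=\varrho_{n,m}^*$ and $\ell:=\sqrt{\log\log n}$.

\emph{Step 1: Reduction to deterministic $\bar\beta$.} Let $l_0:=(\log_2m)/(4\beta)$. By Chebyshev's inequality, with probability at least $1-8l_0m^{-1/2}$ we have
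\[
|\phi_{\eps,m}(2^l)-\phi_\eps(2^l)|\le\tfrac12m^{-1/4}\qquad\text{for all }1\le l\le2l_0.
\]
Since $|\phi_\eps(2^l)|\asymp2^{(l_0-l)\beta}m^{-1/4}$, on this event $|\widehat l-l_0|$ is bounded by a constant that depends only on $\beta$ and $R$. So $\bar\beta$ takes one of a bounded number of deterministic values. For large $m$ each of these satisfies $|\bar\beta-\beta|\lesssim1/\log m$. Owing to the rounding, each exceeds $1/2$, respectively $1$, if and only if $\beta$ does. By a union bound it suffices to treat the estimator built from one such deterministic value.

Then $J$ is deterministic, \eqref{eq:adm} holds, and $P(\Omega)\to1$ because $M_J\ge\omega_m$. The maximality of $J$ in \eqref{eq:Jad} gives
\[
2^J\gtrsim(n\wedge m)^{1/2}\wedge\Big(\frac n{\log^4n}\Big)^{1/(2\beta+1)}\wedge
\begin{cases}(m/\omega_m)^{1/(2\beta)},&\beta\le1,\\ (m/\omega_m^2)^{1/(2\beta-1)},&\beta>1.\end{cases}
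\]
Since $\alpha>0$ and $\omega_m\le\log m$, it follows that $2^{-J(\alpha+1)}\lesssim\varrho$. For $\beta>1$ we use here that $(m/\omega_m^2)^{-(\alpha+1)/(2\beta-1)}\le(m/\omega_m^2)^{-\kappa}\le\omega_mm^{-\kappa}$. Hence the levels $j>J$ contribute $\mathcal O(\varrho)$ near $q$ and $\mathrm o(1)$ on $\R$.

If $\beta\le1/2$, all thresholds vanish and $\sum_{j\le J}\sigma_j^2\lesssim\psi_n(\alpha,\beta)^2$. The claim then follows from Proposition~\ref{pr:main}(a),(b),(d) and Lemma~\ref{lem:inv}. Let $\beta>1/2$ from now on.

\emph{Step 2: The thresholds.} Put $\bar R:=1+\|\F^{-1}[\phi_Yw_0(2^{-J-2}\,\cdot)]\|_\infty$, so that $1\le\bar R\le1+R\|K\|_{L^1}$. Let $k_j:=\Pi_j[1/\phi_\eps]$ and $\bar\sigma_j^2:=\bar R\|k_j\|_{L^2}^2/n\asymp\sigma_j^2$. We have $\E|\widehat R-\bar R|\lesssim2^Jn^{-1/2}\to0$. On $\Omega$ we have $\frac12\le|\widehat\phi_j/\phi_\eps|\le\frac32$ on $I_j$. Therefore, with probability tending to one,
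\begin{equation}\label{eq:sighat}
\tfrac58\bar\sigma_j\le\widehat\sigma_j\le3\bar\sigma_j,\qquad j=1,\dots,J.
\end{equation}
In particular $\sum_j\lambda_j=\oP(1)$, and Proposition~\ref{pr:main}(a) gives $\|\widehat F-F\|_\infty=\oP(1)$.

The variable $A_j(q)$ is the centered average of $k_j(q-Y_i)$, and $\|k_j\|_\infty\lesssim2^{j\beta}$. Since $\F[k_j^2]$ is supported in $[-2^{J+2},2^{J+2}]$, we have $\E k_j(q-Y_1)^2\le n\bar\sigma_j^2$. Bernstein's inequality (Massart \cite{Mas}, Proposition 2.9) gives
\[
P\big(|A_j(q)|>\sqrt{2z}\,\bar\sigma_j+C2^{j\beta}z/n\big)\le2\e^{-z},\qquad z>0.
\]
Take $z=2\ell^2$, and note that $2^{j\beta}/n\le n^{-1/4}\sigma_j$ and $J\le\log n$. With probability tending to one, $|A_j(q)|\le(2+\mathrm o(1))\ell\bar\sigma_j$ for all $j\le J$. Since $G=\OP(1)$, we may also assume $|A_j(q)|+G\sigma_j\le\frac94\ell\bar\sigma_j$ and $G\le\omega_m$. By Proposition~\ref{pr:main}(c) and \eqref{eq:sighat} we then have, for all $j\le J$,
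\begin{equation}\label{eq:excess}
(|Z_j(q)|-\lambda_j)_+\le\begin{cases}D_j,&\beta>1,\\ D_j+(G\mu_j-\ell\bar\sigma_j/4)_+,&1/2<\beta\le1.\end{cases}
\end{equation}

\emph{Step 3: The local bound.} Soft thresholding satisfies $|\Theta_j(z)-z|\le\lambda_j$ and
\[
|\Theta_j(t+z)-t|\le|t|\wedge2\lambda_j+(|z|-\lambda_j)_+.
\]
Indeed, for $|z|\le\lambda_j$ the value $\Theta_j(t+z)$ lies between $0$ and $t$ and within $2\lambda_j$ of $t$, and $\Theta_j$ is $1$-Lipschitz. Fix a deterministic $k\in\{0,\dots,J\}$. We use the first inequality for $j\le k$ and the second for $j>k$. With Proposition~\ref{pr:main}(a),(b) we obtain, simultaneously for $|x-q|\le\zeta/4$,
\begin{equation}\label{eq:final}
\begin{split}
|\widehat F(x)-F(x)|\le{}&\Big|\sum_{j=1}^kZ_j(q)\Big|+\sum_{j=1}^k\lambda_j+\sum_{j=k+1}^J(|Z_j(q)|-\lambda_j)_+\\
&+C\sum_{j=1}^J\big(2^{-j(\alpha+1)}\wedge\lambda_j\big)+\OP(\varrho)+\oP(1)|x-q|.
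\end{split}
\end{equation}
The sum in the second line is $\OP(\varrho)$ by \eqref{eq:sighat}, because
\[
\sum_{j\ge1}\big(2^{-j(\alpha+1)}\wedge\ell\sigma_j\big)\lesssim\psi_{n/\ell^2}(\alpha,\beta),\qquad
\sum_{j=1}^J\big(2^{-j(\alpha+1)}\wedge\mu_j\big)\lesssim m^{-(\alpha'+1)/(2\alpha'+2\beta)}\quad\text{if }\beta>1.
\]
For the last bound use $\mu_j\lesssim m^{-1/2}2^{j(\beta-1)}$ and $2^{-j(\alpha+1)}\wedge\mu_j\le2^{-j(\alpha'+1)}$.

If $\beta>1$, take $k=0$. By \eqref{eq:excess}, the three sums in the first line of \eqref{eq:final} add up to at most $\sum_jD_j=\OP(\varrho)$.

If $1/2<\beta\le1$, let $k$ be the largest $j\in\{1,\dots,J\}$ with $\ell\sigma_j\le\varrho$, and $k:=0$ if there is none. The first two sums in \eqref{eq:final} are $\OP(\varrho)$ by Proposition~\ref{pr:main}(d) and the geometric growth of $\sigma_j$. For the third we use \eqref{eq:excess}, the inequality $(a-b)_+\le a^2/(4b)$ for $a,b>0$, and $\mu_j\le m^{-1/2}\le\varrho$. This gives
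\[
\sum_{j=k+1}^J(|Z_j(q)|-\lambda_j)_+\le\sum_{j=1}^JD_j+G^2\varrho^2\sum_{j=k+1}^J\frac1{\ell\bar\sigma_j}=\OP(\varrho).
\]
In both cases \eqref{eq:loc} holds, and Lemma~\ref{lem:inv} completes the proof.\qed

\subsubsection{Proof of Theorem~\ref{th:adlower}}

We use the notation and the steps of the proof of Theorem~\ref{th:lower}.

(i) Let $f_\eps=g_0$ and $k:=n/(c_1\log\log n)$ with a small $c_1>0$. Fix an integer $d$ with $2^{d(\beta-1/2)}\ge4$. We parametrize $\alpha\in[\alpha_1,\alpha_2]$ by $t=1/(2\alpha+2\beta+1)$, which ranges over an interval $\mathcal T$. Let $j(t)$ be the largest multiple of $d$ with $2^{j(t)}\le k^t$. The set $\mathcal J:=j(\mathcal T)$ has cardinality of order $\log n$.

For $j\in\mathcal J$ let $a_j:=k^{-1/2}2^{j(\beta-1/2)}$. Let $P_j$ be the law of the data under the density $f_0+(a_jV(2^j\cdot))'$, and let $P_0$ be the law under $f_0$. If $j=j(t)$, then $a_j\le2^{-j(\alpha+1)}$ and $a_j\asymp\psi_k(\alpha,\beta)$. So this density belongs to $\mathcal C^\alpha(R,r,\zeta)$. By \eqref{eq:quant} its quantile is $q_j=-a_j/(2r+\mathrm o(1))$, uniformly in $j$. By the choice of $d$, the intervals $\{x:|x-q_j|\le|q_j|/2\}$, $j\in\mathcal J$, are eventually disjoint.

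By \eqref{eq:chiY}, the Kullback--Leibler divergence of $P_j$ from $P_0$ is at most $Cn/k=Cc_1\log\log n$. For small $c_1$ and large $n$, Fano's inequality gives
\[
\frac1{|\mathcal J|}\sum_{j\in\mathcal J}P_j\big(|\bar q-q_j|>|q_j|/2\big)\ge1-\frac{Cc_1\log\log n+\log2}{\log|\mathcal J|}\ge\frac23.
\]
Apart from the two extreme ones, the level sets of $t\mapsto j(t)$ are intervals of equal length. Hence the mean over $t\in\mathcal T$ of
\[
\pi_n(t):=P_{j(t)}\big(|\bar q-q_{j(t)}|>|q_{j(t)}|/2\big)
\]
is at least $2/3-\mathrm o(1)$. By Fatou's lemma there is a $t\in\mathcal T$ with $\limsup_n\pi_n(t)\ge1/2$. The corresponding $\alpha$ has the asserted property.

(ii) Put $\kappa_i:=\kappa(\alpha_i,\beta)$, so that $\kappa_1<\kappa_2$. Suppose that the bound holds for $\alpha_2$. Fix $D>1$, and let $P_{[1]}$ and $P_{[2]}$ be the laws of the data under the pair of Step 4, designed for $\alpha_1$ and $m/D$. The density $f_{[1]}$ equals $f_0$ on $[-2\zeta,2\zeta]$, so it lies in $\mathcal C^{\alpha_2}(R,r,\zeta)$ and has quantile $0$. The density $f_{[2]}$ lies in $\mathcal C^{\alpha_1}(R,r,\zeta)$, and its quantile satisfies $|q_{[2]}|\ge c(m/D)^{-\kappa_1}$ with $c$ independent of $D$.

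The event $E:=\{|\bar q|>|q_{[2]}|/2\}$ therefore satisfies $P_{[1]}(E)\to0$. By the Cauchy--Schwarz inequality and the $\chi^2$-bound of Step 3,
\[
P_{[2]}(E)^2\le(1+CD/m)^mP_{[1]}(E)\to0.
\]
So under $P_{[2]}$ the error of $\bar q$ is at least $\frac c2D^{\kappa_1}m^{-\kappa_1}$ with probability tending to one. As $D$ is arbitrary, the bound fails for $\alpha_1$.\qed

\end{document}
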